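\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\overline{\mathbb{F}}}
\newcommand{\x}{\boldsymbol{x}}

\title{On Factors of Read-Once Oblivious Algebraic Branching Programs: A Proof from the Vandermonde Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof that read-once oblivious algebraic branching programs (roABPs) are not closed under factoring, over any field. Let $V$ be the Vandermonde determinant in $2m$ variables, and let $e\ge2$ be an integer not divisible by the characteristic. The polynomial
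\[
z\cdot V(x_1,\dots,x_{2m})-V(x_1^e,\dots,x_{2m}^e)
\]
has the following properties in every variable order.
\begin{itemize}
\item \textbf{It is easy:} it has an roABP of width $4^m$.
\item \textbf{It has a hard factor:} one of its irreducible factors needs width $e^m$.
\end{itemize}
Earlier proofs use an expander graph or an error-correcting code to control the variable order. We use neither. The hard factor is symmetric in the $x_i$, and evaluating it on cosets of the $e$-th roots of unity gives a diagonal matrix.
\end{abstract}

\section{Introduction}

A model of algebraic computation is closed under factoring if the factors of its easy polynomials are easy too. Circuits~\cite{Kal89}, branching programs~\cite{ST21}, formulas and constant-depth circuits~\cite{BKR26} have this property, under suitable assumptions on the field. Sparse polynomials do not~\cite{GK85}.

Armand, Dwivedi, Hansen, Limaye, Srinivasan and Tavenas~\cite{ADH25} showed that it also fails for \emph{read-once oblivious algebraic branching programs} (roABPs). The difficulty is that a program for the factor may read the variables in any order it likes. They overcome this by building their polynomial on an expander graph. This paper proves their theorem using only the product formula for the Vandermonde determinant.

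\subsection{Main Results}

\paragraph{The example.}
Write $V(\x)=\prod_{i<j}(x_j-x_i)$ and $\x^e=(x_1^e,x_2^e,\dots)$.

\begin{mainthm}[Vandermonde separation]\label{thm:example}
Let $\F$ be any field, let $m\ge1$, and let $e\ge2$ be an integer that is nonzero in $\F$. For $\x=(x_1,\dots,x_{2m})$, the polynomial
\[
f\;=\;z\,V(\x)-V(\x^e),
\]
of degree $em(2m-1)$, has an roABP of width at most $4^m$ in every order. It has an irreducible factor $g=z-Q(\x)$ whose roABPs have width at least $e^m$ in every order.
\end{mainthm}

\paragraph{roABP factor non-closure.}
Choosing $m$ and $e$ gives the main theorem of~\cite{ADH25}, with explicit constants. Logarithms are to base $2$.

\begin{mainthm}[{\cite[Theorem 1]{ADH25}}]\label{thm:main}
Let $\F$ be any field and let $d\ge n\ge8$. Put $m=\lfloor\frac12\min(n-1,d^{1/3})\rfloor$ and $w=4^m\le2^n$. Some $n$-variate polynomial of total degree exactly $d$ has an roABP of width at most $w$ in every order, and has an irreducible factor that needs width at least $w^{(\log d)/6}$ in every order.
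\end{mainthm}

Here $w\ge2^{n-2}$ whenever $d\ge n^3$. For $d$ close to $n$, a smaller $w$ is unavoidable. Indeed, an $n$-variate polynomial of total degree at most $n$ has at most $4^n$ monomials, and hence has width at most $4^n$.

\paragraph{Individual degree.}
In the construction of~\cite{ADH25}, the parameter $d$ is really an exponent. The polynomial has individual degree $\Theta(d)$ and total degree $\Theta(nd)$, and the two width bounds are $2^{O(n)}$ and $d^{\Omega(n)}$. Theorem~\ref{thm:example} with $e\in\{d,d+1\}$ gives these width bounds at total degree $O(n^2d)=d^{O(1)}$. A short variant matches the degree bounds as well. It is not needed for Theorem~\ref{thm:main}.

\begin{mainthm}[Small individual degree]\label{thm:grid}
Let $\F$ be any field and let $d\ge n\ge256$. Some $n$-variate polynomial of individual degree at most $d$ has an roABP of width at most $4^n$ in every order, and has an irreducible factor that needs width at least $d^{n/32}$ in every order.
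\end{mainthm}

\paragraph{Related Work.}
Two proofs of non-closure precede ours, and both transfer a gap in sparsity to a gap in width. The first~\cite{ADH25} starts from the example $\prod_i(x_i^d-1)$ of von zur Gathen and Kaltofen~\cite{GK85} and substitutes one quadratic monomial for each edge of an expander. The Expander Mixing Lemma then provides a large induced matching across every balanced cut. The second, by Hu and van Melkebeek~\cite{HM26}, substitutes monomials whose exponents come from an erasure code. Their method is more general than ours, since it lifts any gap in sparsity.

From~\cite{GK85} we take the idea of dividing binomials. From~\cite{ADH25} we take the extra variable $z$ that makes the factor irreducible. That paper also uses symmetry to dispose of the variable order, although not in its result on factors.

Our polynomials are classical. The quotient $Q=V(\x^e)/V(\x)$ is a Schur polynomial of staircase shape~\cite[Section I.3]{Mac95}. For $e=2$ it is $\prod_{i<j}(x_i+x_j)$, which Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW21} showed to be hard for roABPs in every order. Ramya and Rao~\cite{RR17} bounded a restricted evaluation dimension of $V$ from above. Recently, Bhargava, Hu and Shaaban~\cite{BHS26} used a different Schur polynomial, with sums of variables substituted into it, to improve the sparsity gap of~\cite{GK85} in characteristic zero. To our knowledge, the pair $V(\x^e)$, $Q$ has not previously been used to separate the width of a polynomial from that of a factor.

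\subsection{Proof Techniques}

\paragraph{The easy polynomial.}
A determinant can be expanded one row at a time while remembering only the set of columns already used. This is the standard subset program, as in~\cite{Nis91}. Each row of the matrix defining $V(\x^e)$ involves a single variable, so the program is an roABP, and its width does not depend on $e$.

\paragraph{The hard factor.}
Since $Q$ is symmetric, it is enough to study one cut. We bound the rank of a matrix of evaluations across that cut, which is the usual method for roABPs~\cite{Nis91,FS13}. At a point with nonzero coordinates, $Q$ vanishes exactly when two coordinates differ but have the same $e$-th power. So $Q$ can test whether the two halves of its input are equal, on $e^m$ possible values of each half.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:main} proves Theorems~\ref{thm:example} and~\ref{thm:main}, and Section~\ref{sec:grid} proves Theorem~\ref{thm:grid}.

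\section{Notations and Preliminaries}\label{sec:prelims}

We write $\K$ for the algebraic closure of $\F$. It is always infinite.

\subsection{Read-Once Oblivious Algebraic Branching Programs}

Fix an order on $n$ variables. An \emph{roABP} in this order is a directed graph with layers $0,\dots,n$, whose first and last layers are single vertices. Edges join consecutive layers, and those entering layer $i$ are labelled by univariate polynomials in the $i$-th variable. The program computes the sum, over all paths from the first layer to the last, of the product of the labels. Its \emph{width} is the size of its largest layer.

Three standard constructions will be used.
\begin{itemize}
\item We can insert an unused variable anywhere in the order, by repeating a layer and joining each vertex to its copy with label $1$. The width is unchanged.
\item We can multiply by a univariate polynomial, by multiplying it into all labels for that variable. The width is again unchanged.
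\item We can add two programs with the same order, by identifying their first vertices and their last vertices. The width is at most the sum of the widths.
\end{itemize}
For lower bounds we need only the easy direction of Nisan's rank characterization~\cite{Nis91}.

\begin{fact}\label{fact:rank}
Let $g(Y,Z)$ have an roABP of width $w$ that reads all of $Y$ before all of $Z$. Then every matrix $\big(g(u,v)\big)_{u,v}$, with $u$ and $v$ ranging over finite sets of points in $\K^Y$ and $\K^Z$, has rank at most $w$.
\end{fact}
\begin{proof}
Splitting the paths at the layer between $Y$ and $Z$ gives $g=\sum_{r=1}^{w}a_r(Y)\,b_r(Z)$. Each summand contributes a matrix of rank at most one.
\end{proof}

\subsection{The Vandermonde Determinant}

For $\x=(x_1,\dots,x_k)$, the classical product formula is
\[
V(\x)\;=\;\prod_{i<j}(x_j-x_i)\;=\;\det\big(x_i^{\,j}\big)_{1\le i\le k,\ 0\le j<k}.
\]

\section{roABP Factor Non-Closure}\label{sec:main}

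Let $e\ge2$ be nonzero in $\F$ and let $\x=(x_1,\dots,x_{2m})$. Define the symmetric polynomials
\[
q(a,b)\;=\;\frac{a^e-b^e}{a-b}\;=\;\sum_{t=0}^{e-1}a^tb^{e-1-t},
\qquad
Q(\x)\;=\;\prod_{i<j}q(x_i,x_j).
\]
The product formula gives $V(\x^e)=V(\x)\,Q(\x)$, and therefore
\begin{equation}\label{eq:factor}
f\;=\;z\,V(\x)-V(\x^e)\;=\;V(\x)\cdot\big(z-Q(\x)\big).
\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
For all $k,r\ge1$, the polynomial $V(x_1^r,\dots,x_k^r)$ has an roABP of width at most $2^{k-1}$ in every order.
\end{lemma}
\begin{proof}
Permuting the variables changes only the sign, so we may take the order $x_1,\dots,x_k$. Let layer $i$ consist of the $i$-element subsets of $\{0,\dots,k-1\}$. There are $\binom ki\le2^{k-1}$ of them. For $S$ in layer $i-1$ and $j\notin S$, join $S$ to $S\cup\{j\}$ with label
\[
(-1)^{|\{s\in S\,:\,s>j\}|}\;x_i^{\,rj}.
\]
Paths correspond to permutations, and the signs along a path count its inversions. So the program computes $\det(x_i^{\,rj})$.
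\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
In every order, an roABP for $z-Q(\x)$ has width at least $e^m$. This remains true if the program also reads unused variables.
\end{lemma}
\begin{proof}
Let $\mu\subset\K^{\times}$ be the group of $e$-th roots of unity. It has $e$ elements because $e\ne0$ in $\F$. Since $q(a,b)=\prod_{\omega\in\mu\setminus\{1\}}(a-\omega b)$, for $a,b\in\K^{\times}$ we have
\begin{equation}\label{eq:zero}
q(a,b)=0\quad\iff\quad a\text{ and }b\text{ are distinct elements of the same coset of }\mu.
\end{equation}

Cut the program just after it has read $m$ of the $x_i$. By symmetry we may assume that these are $x_1,\dots,x_m$. Choose distinct cosets $C_1,\dots,C_m$ of $\mu$ in the infinite group $\K^{\times}$. Setting $z$ and all unused variables to $0$, Fact~\ref{fact:rank} shows that the width is at least the rank of
\[
\big(Q(u,v)\big)_{u,v\,\in\,C_1\times\dots\times C_m}.
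\]
Among the $2m$ coordinates of $(u,v)$, the only pairs lying in a common coset are the pairs $u_i,v_i$. By~\eqref{eq:zero}, $Q(u,v)\ne0$ if and only if $u=v$. The matrix is therefore diagonal with nonzero diagonal entries, and its rank is $e^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:upper}, each of $z\,V(\x)$ and $-V(\x^e)$ has width at most $2^{2m-1}$ in every order. Their sum $f$ thus has width at most $4^m$, and its degree is $e\binom{2m}{2}=em(2m-1)$. By~\eqref{eq:factor}, $g=z-Q$ divides $f$. It is irreducible because it is monic of degree one in $z$. Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\lfloor d^{1/3}\rfloor$, so that $2\le2m\le t$ and $2m+1\le n$. At least one of $t+1$ and $t+2$ is nonzero in $\F$; call it $e$. The polynomial $f$ of Theorem~\ref{thm:example} has degree at most $(t+2)\binom t2\le t^3\le d$. Regard $z^{d-\deg f}f$ as a polynomial in $n$ variables. It has degree $d$ and width at most $w=4^m$ in every order. In every order, its irreducible factor $g$ needs width at least $e^m\ge d^{m/3}=w^{(\log d)/6}$.
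\end{proof}

\section{Reducing the Individual Degree}\label{sec:grid}

To lower the degree, we place the variables in a square grid and use one small determinant for each row and each column. We call rows and columns \emph{lines}.

\begin{lemma}\label{lem:grid}
Split the cells of a $k\times k$ grid into two sets $Y,Z$ of equal size. Then there are at least $k^2/4$ disjoint pairs, each consisting of a cell of $Y$ and a cell of $Z$ on a common line.
\end{lemma}
\begin{proof}
Take a maximal family of such pairs, and suppose it leaves $s$ cells unpaired on each side. Say the unpaired cells of $Y$ meet $a$ rows and $b$ columns. By maximality, the unpaired cells of $Z$ avoid all these lines. Hence $s^2\le ab\,(k-a)(k-b)\le(k^2/4)^2$, and the family has $k^2/2-s\ge k^2/4$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $k$ be the largest even integer with $k^2<n$. Choose $e\in\{\lfloor d/(2k)\rfloor-1,\lfloor d/(2k)\rfloor\}$ nonzero in $\F$. Since $d\ge n\ge256$, we have $k^2\ge n/2$ and $e\ge\sqrt d/2-2\ge d^{1/4}$.

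Take a variable $x_c$ for each cell $c$ of the $k\times k$ grid. Let $W(\x)$ be the product of the Vandermonde determinants of the $2k$ lines. Let $R(\x)$ be the product of $q(x_c,x_{c'})$ over all unordered pairs of distinct cells on a common line. Then
\[
f\;=\;z\,W(\x)-W(\x^e)\;=\;W(\x)\cdot\big(z-R(\x)\big)
\]
has individual degree $2(k-1)e\le d$, and $z-R$ is irreducible.

For the upper bound, note that two roABPs in the same order can be multiplied: take pairs of vertices in each layer and multiply the labels. This multiplies the widths. By Lemma~\ref{lem:upper}, $f$ has width at most $2\cdot(2^{k-1})^{2k}\le4^n$ in every order.

For the lower bound, cut a program for $z-R$ just after it has read half of the cells. Apply Lemma~\ref{lem:grid} to this cut, obtaining $\ell\ge k^2/4$ pairs. Assign distinct cosets $C_1,\dots,C_\ell$ of $\mu$ to the pairs. Fix the unpaired cells to elements of further distinct cosets, and set $z$ and the unused variables to $0$. For $u,v\in C_1\times\dots\times C_\ell$, give the value $u_i$ to the earlier cell of the $i$-th pair and $v_i$ to the later one. By~\eqref{eq:zero}, $R$ is nonzero at this point if and only if $u=v$. Fact~\ref{fact:rank} now shows that the width is at least $e^\ell\ge d^{k^2/16}\ge d^{n/32}$.
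\end{proof}

\section{Conclusions and Open Problems}

Both earlier proofs obtain a narrow roABP from a sparse polynomial. Our $f$ in Theorem~\ref{thm:example} has $2\,(2m)!$ monomials, and its small width comes from the determinant instead. This lets every pair of variables interact, so that symmetry alone handles the variable order.

An $n$-variate polynomial of individual degree $d$ has width at most $(d+1)^n$. The exponent $\Omega(\log d)$ is therefore the best possible when $w=2^{\Theta(n)}$, and larger gaps need $\log w=o(n)$. Can a symmetric construction give an equally direct proof of a larger gap over every field? We do not address the exponential separation asked for in~\cite{ADH25}.

\end{document}
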